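\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kg}{\gamma}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
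\newcommand{\W}{\mathfrak{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\ab}{\overline{a}}
\newcommand{\Jb}{\overline{J}}

\begin{document}
\title{Solving the Wall-crossings for Twisted Quiver Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wall-crossing formula of Kim and Lee relates the generalized
Donaldson-Thomas invariants of minimally framed twisted quiver bundles on a
curve to one another. We extend it to all framing ranks and all slope
functions, and we solve it. In genus zero and one this gives a finite explicit
formula for every invariant of every quiver. In genus at least two, we prove
that the minimally framed invariants are determined, for all framings, by the
genus and the degrees of the twisting line bundles if and only if every vertex
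of the unframed quiver has valency at most two. In that case they are given by
a sum of products over roots. In all other cases they distinguish
hyperelliptic or bielliptic curves from very general ones.
\end{abstract}

\maketitle

\section{Introduction}

A twisted quiver bundle on a smooth projective curve $X$ is a representation of
a double quiver in vector bundles, whose arrows are twisted by line bundles and
satisfy the moment map relation. Framed objects of this kind include the ADHM
sheaves of \cite{Dia} and the twisted quasimaps to Nakajima quiver varieties of
\cite{K}. Following \cite{CDP1, JS}, Kim and Lee \cite{KL} defined their
generalized Donaldson-Thomas invariants $J_\tau(\kg)$, for minimal framing and
one stability parameter $\tau>0$. Their wall-crossing formula
\cite[Theorem 3.8]{KL} expresses the jump of $J_\tau(\kg)$ through unframed
invariants and framed invariants of smaller rank. On $\PP^1$ these are left
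undetermined. In positive genus the formula says only that $J_\tau(\kg)$ does
not depend on $\tau$.

For the ADHM quiver, framing rank two is treated in \cite{CDP2}. Wall-crossing
identities, and the integral identity of \cite{KS} behind them, are now known
for very general $(-1)$-shifted symplectic stacks \cite{Bu1, Bu2, De, KPS}.
Values of the invariants are known in special situations. Mozgovoy \cite{Mo}
treats twisted Higgs bundles on $\PP^1$, and Mozgovoy and Schiffmann \cite{MS}
count Higgs bundles and quiver bundles of finite or affine type $A$. Bullimore,
Ferrari, and Kim \cite{BFK} study the asymptotic chamber when the quiver
variety has isolated torus fixed points. For an arbitrary quiver, Nakajima
\cite{Na} computes the motivic class of the stack of all objects on $\PP^1$,
with no stability condition. In this paper we solve the wall-crossing formula
for an arbitrary quiver, and we find exactly when its solution depends only on
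numerical data.

First, in every genus, for every framing rank and every slope function, we
write each invariant as a finite sum of products of Hodge classes of certain
stacks (see Theorem~\ref{sol}). These stacks involve neither a relation nor a
stability condition. The same argument gives the wall-crossing formula in this
generality (see Corollary~\ref{wall}).

Next, we evaluate the classes when $X$ is rational or elliptic (see
Theorems~\ref{g0} and~\ref{g1}). Thus in genus $g\le 1$ all invariants, framed
or unframed, in a chamber or on a wall, are given by finite explicit formulas.
This is our first main result.

Finally, we ask whether such formulas exist for $g\ge 2$. Our second main
result answers this for the minimally framed invariants of \cite{KL} (see
Theorem~\ref{class}). If all vertices of the unframed quiver have valency at
most two, we give a formula valid for all framings and twists. For every other
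quiver and every $g\ge 2$, there is a framing for which the invariants depend
on the complex structure of $X$. So they are not deformation invariant, and no
formula in the genus and the degrees can exist.

\section{Vanishing Cycles}

In this section we attach to stacks of quiver bundles a weight which refines
the Behrend function and is multiplicative in extensions (see
Proposition~\ref{int}). The tools are known. What we need is a critical chart
which is compatible with filtrations.

\subsection{Quiver bundles}
Let $X$ be a smooth connected complex projective curve of genus $g$. Let $Q$ be
a finite quiver with a distinguished vertex $0$; loops and multiple arrows are
allowed. Put $I=Q_0\setminus\{0\}$ and let $\Gamma$, the {\em unframed quiver},
be the full subquiver on $I$. For the arrows of the double $\Qb$, fix line
bundles $M_a$ and isomorphisms $M_a\ot M_{\ab}\cong\omega_X^\vee$.

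An object $E$ of the abelian category $\cA$ consists of coherent sheaves $E_i$
for $i\in I$, a trivial bundle $E_0=U\ot\cO_X$, and maps
$\phi_a:M_a\ot E_{ta}\ra E_{ha}$ for $a\in\Qb_1$, such that
\begin{equation}\label{MR}
\sum_{a\in Q_1:\,ha=i}\phi_a\phi_{\ab}-\sum_{a\in Q_1:\,ta=i}\phi_{\ab}\phi_a=0
\qquad\text{for all } i\in I .
\end{equation}
In \cite{KL} one has $E_0=K\ot U\ot\cO_X$ for a fixed vector space $K$. This
reduces to our setting if an arrow with $k$ ends at $0$ is replaced by
$(\dim K)^k$ parallel arrows. Minimal framing then means $\dim U=1$.

We call $E$ a {\em quiver bundle} if all $E_i$ are locally free. Its class
$\kg=(r,d)\in\NN^{Q_0}\times\ZZ^I$ lists the ranks and degrees, so that $d_i=0$
when $r_i=0$. We call $r_0$ the {\em framing rank} and put
$|r|=\sum_{i\in I}r_i$. The {\em bundle slopes} of $E$ are the slopes of the
Harder-Narasimhan factors of the $E_i$, $i\in I$. For $E,F$ of classes
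$\beta,\beta'$, set
\begin{gather*}
\cV(E,F)=\bigoplus_{a\in Q_1}\mathcal{H}om(M_a\ot E_{ta},F_{ha}),\\
\chi(\beta,\beta')=r_0r_0'+\sum_{i\in I}\chi(X,E_i^\vee\ot F_i)-\chi(X,\cV(E,F)).
\end{gather*}
By Riemann-Roch, $\chi$ is an explicit bilinear form. By Serre duality,
$\langle\beta,\beta'\rangle=\chi(\beta,\beta')-\chi(\beta',\beta)$ is the form
in \cite[Proposition 2.7]{KL}.

\subsection{Critical charts}
For an integer $c$ we use three stacks of finite type:
\begin{itemize}
\item $\B^c_\kg$ is the smooth stack of collections $(U,(E_i)_{i\in I})$ of
class $\kg$ with all bundle slopes $\ge c$;
\item $\Y^c_\kg$ parameterizes such collections together with arbitrary maps
$\phi_a$ for $a\in Q_1$ only;
\item $\M^c_\kg$ parameterizes the quiver bundles lying over $\B^c_\kg$.
\end{itemize}
The last one is open in the moduli stack $\M$ of $\cA$. The condition on the
slopes is preserved by extensions and by locally free quotients.

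Write $\cV=\cV(E,E)$. Choose an effective divisor $D$ with $H^1(\cV(D))=0$ for
all $E\in\B^c_\kg$. We deal with finitely many classes at a time and use the
same $D$ for all of them. Let $\W_\kg\ra\B^c_\kg$ be the vector bundle with
fibers $H^0(\cV(D))\oplus H^0(\cV^\vee\ot\omega_X|_D)$, and define
\[ f:\W_\kg\ra\CC,\qquad f(E,\phi,\psi)=\mathrm{Res}_D\langle\psi,\phi\rangle . \]
Put $b(\beta,\beta')=\deg D\cdot\mathrm{rank}\,\cV(E,F)$. Then
$\dim\W_\kg=2b(\kg,\kg)-\chi(\kg,\kg)$.

\begin{Lemma}\label{crit}
The critical locus of $f$ is $\M^c_\kg$.
\end{Lemma}

\begin{proof}
The derivative in $\psi$ vanishes exactly when $\phi$ has no poles. The
derivative in $\phi$ vanishes exactly when $\psi$ annihilates the image of
$H^0(\cV(D))$ in $H^0(\cV(D)|_D)$. By Serre duality, this means that $\psi$
extends, uniquely, to a section $(\phi_{\ab})$ of $\cV^\vee\ot\omega_X$.

Assume both conditions. Represent a deformation
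$\xi\in\bigoplus_{i\in I}\Ext^1(E_i,E_i)$ by a principal part at a point
$x\notin D$. Along $\xi$, the section $\phi$ deforms to
$\phi+\varepsilon\phi'$, where $\phi'$ is a section of $\cV(D)$ on
$X\setminus x$ with principal part $\pm\xi\cdot\phi$ at $x$. By the residue
theorem, the derivative of $f$ is
$\mp\mathrm{Res}_x\langle\psi,\xi\cdot\phi\rangle$. Up to sign, this is the
Serre pairing of $\xi$ with the left side of \eqref{MR}. These computations
are valid over any Artinian base, so they identify the stack structures.
\end{proof}

We remark that this is a chart for a shifted cotangent stack, as in \cite{Ki}.
Related charts for based quasimaps from $\PP^1$ appear in \cite{BT}.

\subsection{Hodge classes}
For a mixed Hodge structure $H$, put $[H]=\sum_p\dim\mathrm{Gr}_F^pH\cdot q^p$.
The Hodge spectrum extends this to a ring homomorphism on the Grothendieck ring
of monodromic mixed Hodge structures, with rational exponents of $q$. Its value
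at $q=1$ is the dimension. For a complex $\mathcal F$ of monodromic mixed Hodge
modules on a quotient stack $\X=Z/\GL_n$, put
\[ [\X,\mathcal F]=[H_c^*(Z,\mathcal F)]\,/\,[H_c^*(\GL_n)],\qquad [\X]=[\X,\QQ], \]
with alternating sums over the cohomological degree. We extend this additively
over stratifications. The Tate object $\LL=H_c^*(\mathbb A^1)$ has class $q$.

Let $\varphi_f$ be the monodromic vanishing cycle functor, normalized by
$\varphi_0=\mathrm{id}$. Besides the Thom-Sebastiani theorem, we use two of its
properties.
\begin{enumerate}
\item[(a)] Let $f$ be the fiberwise linear function on a vector bundle of rank
$b$ given by a section of the dual bundle with zero locus $Y$. Then
$H_c^*(\varphi_f\QQ)\cong H_c^*(Y)\ot\LL^b$ (see \cite[Theorem A.1]{Da}).
\item[(b)] Let $f$ be a function on a smooth quotient stack $\W$. Let $\W^+$ and
$\W^0$ be its stacks of filtered and of graded points, with the natural maps
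$\eta:\W^+\ra\W$ and $p:\W^+\ra\W^0$. Then
$p_!\eta^*\varphi_f\QQ\cong\varphi_{f|\W^0}\,p_!\QQ$ (see \cite{Ri}, and
\cite{De} for stacks and Hodge modules).
\end{enumerate}
Define $\varphi=\varphi_f\QQ\ot\LL^{-b(\kg,\kg)}$. It is supported on
$\M^c_\kg$.

\begin{Prop}\label{int}
\begin{enumerate}
\item The Behrend function $\nu$ of $\M^c_\kg$ is $(-1)^{\chi(\kg,\kg)}$ times
the pointwise Euler characteristic of $\varphi$.
\item $[\M^c_\kg,\varphi]=[\Y^c_\kg]$.
\item Let $\X_k\subset\M^c_{\kg_k}$ be constructible. Let $\X_1*\cdots*\X_l$ be
the stack of filtered objects $0=F_0\subset\cdots\subset F_l$ with
$F_k/F_{k-1}\in\X_k$. With $\varphi$ pulled back along the map to $F_l$,
\[ [\X_1*\cdots*\X_l,\varphi]=q^{-\sum_{j<k}\chi(\kg_k,\kg_j)}\prod_k[\X_k,\varphi]. \]
\end{enumerate}
\end{Prop}

\begin{proof}
(1) is Behrend's formula for a critical locus \cite{Be}, \cite[Section 4]{JS}.
(2) is (a) applied to the variable $\psi$.

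(3): Let $\kg=\sum\kg_k$. Consider the points of $\W_\kg$ with a filtration by
subbundles which is preserved by $\phi$ and $\psi$ and has factors in the
$\W_{\kg_k}$. The map $p$ from this stack to $\prod\W_{\kg_k}$ is an iterated
affine bundle stack. Its relative dimension counts the extensions of the
bundles and of the framing spaces, and the off-diagonal blocks of $\phi$ and
$\psi$. It equals
\[ \sum_{j<k}\big(b(\kg_j,\kg_k)+b(\kg_k,\kg_j)-\chi(\kg_k,\kg_j)\big). \]
The function $f$ is additive on direct sums. So (b) and Thom-Sebastiani give
$p_!\eta^*\varphi\cong(\varphi\boxtimes\cdots\boxtimes\varphi)\ot
\LL^{-\sum_{j<k}\chi(\kg_k,\kg_j)}$. Over a critical point, the maps
$\phi_{\ab}$ preserve the filtration, because they do so along $D$ and
$H^0(\cV^\vee\ot\omega_X(-D))=0$ for the associated graded. Hence the part of
$p^{-1}(\prod\X_k)$ over the critical locus is $\X_1*\cdots*\X_l$. Now integrate
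over $\prod\X_k$.
\end{proof}

\section{Wall-crossings}

We now show that one generating series, which does not depend on the stability
condition, determines all the invariants. Then we compute it on $\PP^1$.

\subsection{Slope functions}
As in \cite{AG}, a {\em slope function} is a function
\[ \mu(r,d)=\frac{\sum_{i\in I}\sigma_id_i+\sum_{i\in Q_0}\theta_ir_i}
{\sum_{i\in Q_0}\rho_ir_i}\in(-\infty,\infty] \]
with real parameters. We require $\sigma_i,\rho_i>0$ for $i\in I$ and
$\rho_0\ge0$, and $\theta_0>0$ if $\rho_0=0$. The slope $\mu_\tau$ of \cite{KL}
has $\sigma_i=\rho_i=1$ and $\theta_i=0$ for $i\in I$, with $\rho_0=0$ and
$\theta_0=\tau\dim K$. Every quiver bundle has a $\mu$-Harder-Narasimhan
filtration. Its steps are saturated, so its factors are quiver bundles.

Fix a nonzero class $\kg=(r,d)$ with $s=\mu(\kg)<\infty$. Let $R$ be the largest
of the numbers $0$, $2g-2$, and $|\deg M_a|$ for $a\in\Qb_1$. Fix an integer
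\begin{equation}\label{c}
c<c_0-|r|R,\qquad\text{where }
c_0=\min\Big\{0,\ \min_{i\in I}\frac{s\rho_i-\theta_i}{\sigma_i}\Big\}.
\end{equation}

\begin{Lemma}\label{bound}
Let $E$ be a quiver bundle with $\sum_{i\in I}\mathrm{rank}\,E_i\le|r|$ and with
no nonzero quotient of $\mu$-slope $<s$. Then all bundle slopes of $E$ are
$\ge c$.
\end{Lemma}

\begin{proof}
There are at most $|r|$ bundle slopes. If one is $<c$, then between it and $c_0$
there is an open interval of length $>R$ containing none. The parts of the
$E_i$ above this interval, together with $E_0$, are preserved by all $\phi_a$.
The quotient is nonzero and unframed, with all bundle slopes $<c_0$. So its
$\mu$-slope is $<s$.
\end{proof}

Let $C^c$ be the monoid of classes of quiver bundles with $d_i\ge cr_i$ for all
$i\in I$. The set $\Lambda=\{\beta\in C^c:\kg-\beta\in C^c\}$ is finite. Hence,
by Lemma~\ref{bound}, the log stack function
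\[ \epsilon_\mu(\kg)=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}
\sum_{\sum\kg_k=\kg,\ \mu(\kg_k)=s}\M^{ss}_\mu(\kg_1)*\cdots*\M^{ss}_\mu(\kg_l) \]
is a finite sum. We regard it in the Grothendieck group of stacks over $\M$, in
which a $\GL_n$-torsor is equivalent to the trivial one. By Joyce's no-pole
theorem, $(1-\LL)\epsilon_\mu(\kg)=\sum_kc_k(\LL)\,(Z_k\ra\M)$, where the $Z_k$
are varieties and the $c_k$ are rational functions regular at $1$. The
generalized Donaldson-Thomas invariant is
\begin{equation}\label{defJ}
J_\mu(\kg)=\sum_kc_k(1)\,\chi(Z_k,\nu)
\end{equation}
(see \cite[Theorem 8.7]{J3}, \cite[Section 5.3]{JS}, and \cite{BIK} for this
formulation). For $r_0\le1$ and $\mu=\mu_\tau$ these are the invariants of
\cite{KL}, with the overall sign fixed as in \cite{JS}.

\subsection{Factorizations}

\begin{Thm}\label{sol}
For every genus, framing rank, and slope function, and for any $c$ satisfying
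\eqref{c},
\[ J_\mu(\kg)=(-1)^{\chi(\kg,\kg)}\lim_{q\ra1}\,(q-1)
\sum_{(\kg_1,\ldots,\kg_l)}\frac{(-1)^l}{n(\kg_1,\ldots,\kg_l)}\,
q^{-\sum_{j<k}\chi(\kg_k,\kg_j)}\prod_{k=1}^l[\Y^c_{\kg_k}], \]
where:
\begin{itemize}
\item the sum is over the finitely many sequences of nonzero classes in $C^c$
with sum $\kg$ such that $\mu(\kg_1+\cdots+\kg_k)\ge\mu(\kg)$ for $1\le k\le l$;
\item $n(\kg_1,\ldots,\kg_l)$ is the number of $k$ for which equality holds.
\end{itemize}
\end{Thm}

\begin{proof}
If $\kg\notin C^c$, both sides vanish. Otherwise consider the associative
algebra with basis $x^\beta$, $\beta\in\Lambda$, and product
$x^\beta x^{\beta'}=q^{-\chi(\beta',\beta)}x^{\beta+\beta'}$, which is zero if
$\beta+\beta'\notin\Lambda$. Put
\[ B_\beta=[\Y^c_\beta]x^\beta,\qquad B=\sum_{\beta\in\Lambda}B_\beta,\qquad
A_s=1+\sum_{\mu(\beta)=s}[\M^{ss}_\mu(\beta),\varphi]x^\beta . \]
Define $A_>$ and $A_<$ like $A_s$, using the objects of $\M^c_\beta$ whose
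$\mu$-Harder-Narasimhan factors all have slope $>s$, respectively $<s$.

An object of $\M^c_\beta$ has a unique three-step filtration whose factors have
all $\mu$-Harder-Narasimhan slopes $>s$, $=s$, and $<s$. The bundle slopes of
the factors are $\ge c$. For the first two this is Lemma~\ref{bound}, and the
last is a quotient. Conversely, any extension of three such factors has bundle
slopes $\ge c$. So Proposition~\ref{int} (2) and (3) give
\begin{equation}\label{fact} B=A_>A_sA_< . \end{equation}

Let $\vartheta$ be the numerator of $\mu$ minus $s$ times its denominator. It
is linear and has the sign of $\mu-s$. Put
$P=\sum_{l\ge0}(-1)^l\sum B_{\kg_1}\cdots B_{\kg_l}$, summed over the sequences
of nonzero classes with $\vartheta(\kg_1+\cdots+\kg_k)>0$ for $1\le k\le l$. In
$PB=P+P(B-1)$ the terms with $\vartheta>0$ cancel. What remains is
\begin{equation}\label{PB}
PB=1+\sum_{l\ge1}(-1)^{l-1}\sum B_{\kg_1}\cdots B_{\kg_l},
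\end{equation}
where now $\vartheta(\kg_1+\cdots+\kg_k)$ is $>0$ for $k<l$ and $\le0$ for
$k=l$. Apart from its constant term, $PA_>=PB(A_sA_<)^{-1}$ is supported both
on $\vartheta>0$ and on $\vartheta\le0$. Hence $PA_>=1$, and $A_s$ is the part
of \eqref{PB} with $\vartheta=0$. In particular, $A_s$ is determined by
\eqref{fact} and the signs of $\vartheta$ on the supports of the factors.

By Proposition~\ref{int} (3), the $\varphi$-weighted class of
$\epsilon_\mu(\kg)$ is the coefficient $a_\kg$ of $x^\kg$ in $\log A_s$. By
\eqref{defJ} and Proposition~\ref{int} (1),
\begin{equation}\label{lim}
J_\mu(\kg)=(-1)^{\chi(\kg,\kg)}\lim_{q\ra1}(1-q)a_\kg .
\end{equation}
The terms of $(A_s-1)^n$ are concatenations of $n$ sequences from \eqref{PB}
with $\vartheta=0$. These are the sequences in the statement with
$n(\kg_1,\ldots,\kg_l)=n$, each with sign $(-1)^{l-n}$. Expanding the logarithm
gives the formula.
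\end{proof}

We remark that the truncation by bundle slopes is the device of Mozgovoy and
Schiffmann \cite{MS}, and that the inversion \eqref{PB} is that of Reineke
\cite{Re}.

Let $L$ be the nilpotent Lie algebra with basis $e_\beta$,
$0\ne\beta\in\Lambda$, and bracket
$[e_\beta,e_{\beta'}]=(-1)^{\langle\beta,\beta'\rangle}
\langle\beta,\beta'\rangle e_{\beta+\beta'}$, which is zero if
$\beta+\beta'\notin\Lambda$.

\begin{Cor}\label{wall}
Let $\mu'$ be a slope function with parameters sufficiently close to those of
$\mu$. Then, in the group $\exp L$,
\[ \exp\Big(-\sum_{\mu(\beta)=s}J_\mu(\beta)e_\beta\Big)=
\prod_{s'}\exp\Big(-\sum_{\mu(\beta)=s,\ \mu'(\beta)=s'}J_{\mu'}(\beta)e_\beta\Big), \]
where the product is taken in decreasing order of $s'$.
\end{Cor}

\begin{proof}
The set $\Lambda$ is finite and \eqref{c} is an open condition. So for a small
$\varepsilon>0$ and $\mu'$ close to $\mu$, Lemma~\ref{bound} holds for $\mu'$
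and $s-\varepsilon$. Moreover, $\vartheta(\beta)$ is positive, zero, or negative
according as $\mu'(\beta)$ lies above, in, or below
$(s-\varepsilon,s+\varepsilon)$. The $\mu'$-Harder-Narasimhan filtration now
gives a second factorization \eqref{fact}. Its middle factor is the ordered
product of the series $A'_{s'}$ for $\mu'$ with $|s'-s|<\varepsilon$. Hence
$A_s=\prod A'_{s'}$.

Over the functions regular at $q=1$, the elements
$(-1)^{\chi(\beta,\beta)}x^\beta/(q-1)$ span a Lie algebra which specializes to
$L$. By \eqref{lim}, $\log A_s$ specializes to $-\sum J_\mu(\beta)e_\beta$, and
similarly for $A'_{s'}$. The Baker-Campbell-Hausdorff formula concludes the
proof.
\end{proof}

For $r_0=1$, take $\mu=\mu_{\tau_0}$ and $\mu'=\mu_{\tau_\pm}$. Let $u$ be the
unframed and $F_\pm$ the framed part of $\sum J_{\mu'}(\beta)e_\beta$. We get
$e^{-F_+}e^{-u}=e^{-u}e^{-F_-}$, that is, $F_-=e^{\mathrm{ad}\,u}F_+$. This is
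\cite[Theorem 3.8]{KL}. Corollary~\ref{wall} has the form predicted by the
general theory \cite{KS, Bu2, De}.

\subsection{Rational curves}
Fix a class $\beta$ of framing rank $m$. For a finitely supported function
$v:I\times\Pic X\ra\NN$, put $E^v_i=\bigoplus_SS^{\oplus v(i,S)}$ and
$E^v_0=\cO_X^{\oplus m}$. Write $v\vdash\beta$ if $E^v$ has class $\beta$.
Define
\[ h(v)=h^0(\cV(E^v,E^v))-\sum_{i\in I}\dim\End E^v_i . \]
On $\PP^1$, write $v_{i,k}=v(i,\cO(k))$, $v_{0,k}=m\delta_{k0}$, and
$t_+=\max(t,0)$. Then
\[ h(v)=\sum_{k,k'}\Big(\sum_{a\in Q_1}v_{ta,k}v_{ha,k'}(k'-k-\deg M_a+1)_+
-\sum_{i\in I}v_{i,k}v_{i,k'}(k'-k+1)_+\Big). \]

\begin{Thm}\label{g0}
Let $X=\PP^1$. Every invariant $J_\mu(\kg)$ is given by Theorem~\ref{sol} with
\[ [\Y^c_\beta]=\frac1{[\GL_m]}\sum_v\frac{q^{h(v)}}
{\prod_{i\in I,\,k}(1-q^{-1})\cdots(1-q^{-v_{i,k}})}, \]
summed over the finitely many $v\vdash\beta$ with $v_{i,k}=0$ for $k<c$.
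\end{Thm}

\begin{proof}
The points of $\B^c_\beta$ are these $E^v$. The fiber of $\Y^c_\beta$ over
$E^v$ is $H^0(\cV(E^v,E^v))$. The group $\Aut E^v_i$ is open in $\End E_i^v$ and
is an extension of $\prod_k\GL_{v_{i,k}}$ by a unipotent group.
\end{proof}

This sum is a truncation of the monopole formula in \cite{Na}. As an example,
let $\Gamma$ be a single loop $a$ with $M_a=\cO(-\ell)$, $\ell\ge0$. Let $\kg$
be unframed of rank $2$ and degree $1$. For $c\le k\le0$, the bundle
$\cO(k)\oplus\cO(1-k)$ and the sequence of degrees $(1-k,k)$ together
contribute $q^{3\ell+2}(q^{(\ell+2k)_+}-1)/(q-1)^2$ to $a_\kg$. Therefore
$J_\mu(\kg)=-\lfloor(\ell+1)^2/4\rfloor$.

\section{Curves of Positive Genus}

In the rest of the paper $g\ge1$. We first treat elliptic curves in all framing
ranks. Then we reduce the minimally framed invariants to trees, and use
reflections to decide when they depend on the curve.

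\subsection{Vanishing of unframed classes}
The {\em type} $\ft$ of a collection $(E_i)$ is the list of the
Harder-Narasimhan types of the $E_i$. Let $\Y_\ft$ be the corresponding stratum
of $\bigcup_c\Y^c_\kg$, where $\kg=(r,d)$.

\begin{Lemma}\label{jac}
\begin{enumerate}
\item Let $\kg\ne0$ be unframed, and let $\X\subset\Y^c_\kg$ be locally closed
and invariant under tensoring by $\Pic^0X$. Then $[\X]=0$.
\item For any $\kg$, we have $[\Y_\ft]=0$ unless all slopes in $\ft$ have
absolute value at most $|r|R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1): Let $\X_0$ be a fiber of the map $E\mapsto\bigotimes\det E_i$ to
$\Pic^{\sum d_i}X$. Then $\X_0\times\Pic^0X\ra\X$ is a torsor under the group
$G$ of $|r|$-torsion points. Translations act trivially on cohomology, so
$H^*_c(\X)=H_c^*(\X_0)^G\ot H^*(\Pic^0X)$. Finally $[\Pic^0X]=0$.

(2): Otherwise there is an open interval of length $>R$, lying between some
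slope and $0$, which contains no slope. Since $R\ge2g-2$, the bundles split as
$E'\oplus E''$, with $E'$ above and $E''$ below the interval. Here $E_0$ is
placed according to its slope $0$. The spaces $\Hom(E_i',E_i'')$,
$\Ext^1(E_i'',E_i')$, $H^0(\cV(E',E''))$, and $H^1(\cV(E'',E'))$ vanish. By
Riemann-Roch, $[\Y_\ft]$ is then a power of $q$ times $[\Y_{\ft'}][\Y_{\ft''}]$.
One of these two factors vanishes by (1).
\end{proof}

Thus $[\Y_\kg]:=\sum_\ft[\Y_\ft]$ is a finite sum. It is computed by any large
enough finite union of strata, in particular by $\Y^c_\kg$ for $c\le-|r|R$.
If $r_0=0$, Theorem~\ref{sol} gives $J_\mu(\kg)=0$. If $r_0=1$, only the term
$l=1$ survives, so that
\begin{equation}\label{Jb}
\Jb(\kg):=(-1)^{\chi(\kg,\kg)+1}J_\mu(\kg)=\lim_{q\ra1}(q-1)[\Y_\kg]
\end{equation}
does not depend on $\mu$. This extends \cite[Section 3.6]{KL} to all slope
functions. For $r_0=1$, put
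\[ Z_r(z)=\sum_d\Jb(r,d)z^d,\qquad z=(z_i)_{i\in I}. \]
By Lemma~\ref{jac}, this is a Laurent polynomial, and it vanishes if the
support of $r$ is disconnected. Here the support is a full subquiver of $Q$.

\subsection{Elliptic curves}
Let $g=1$ and fix a framing rank $m$. We define a locally finite quiver
$\widehat\Gamma$ with a framing vector $w$ as follows:
\begin{itemize}
\item the vertices are the pairs $(i,S)$ with $i\in I$ and $S$ a stable bundle;
\item each arrow $a$ of $\Gamma$ gives arrows $(ta,S)\ra(ha,M_a\ot S)$;
\item an arrow $a:0\ra i$ of $Q$ adds $m$ to $w(i,M_a)$, and an arrow
$a:i\ra0$ adds $m$ to $w(i,M_a^\vee)$.
\end{itemize}
Let $\cN(v,w)$ be the smooth Nakajima quiver variety of $\widehat\Gamma$. For a
finitely supported family $\lambda=(\lambda_x)$ of partitions indexed by the
vertices, put
\[ \mathrm{wt}^w(\lambda)=\prod_{x\ra x'}q^{\langle\lambda_x,\lambda_{x'}\rangle}
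\prod_x\frac{q^{\langle\lambda_x,1^{w(x)}\rangle}\,y_x^{|\lambda_x|}}{[G_{\lambda_x}]}. \]
Here $\langle\lambda,\lambda'\rangle=\sum_{j,k}\min(\lambda_j,\lambda'_k)$, and
$G_\lambda$ is the centralizer of a nilpotent matrix of type $\lambda$. Put
$H^w=\sum_\lambda\mathrm{wt}^w(\lambda)$. The formula of Hausel \cite{Ha}, in
the motivic form of \cite{Wy}, is
\begin{equation}\label{hausel}
H^w/H^0=\sum_vq^{-\dim\cN(v,w)/2}\,[\cN(v,w)]\,y^v .
\end{equation}

\begin{Thm}\label{g1}
Let $g=1$. Every invariant $J_\mu(\kg)$ is given by Theorem~\ref{sol} with
\[ [\Y^c_\beta]=\frac1{[\GL_m]}\sum_{v\vdash\beta}q^{h(v)-\dim\cN(v,w)}\,[\cN(v,w)], \]
where $m$ is the framing rank of $\beta$. Only finitely many terms are nonzero,
and they are computed by \eqref{hausel}.
\end{Thm}

\begin{proof}
By \cite{At}, every bundle is the direct sum of its Harder-Narasimhan factors.
The category of semistable bundles of a given slope is a direct sum of copies
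of the category of finite length $\CC[[t]]$-modules, one for each stable $S$.
So collections $(E_i)$ correspond to families $\lambda$. Between semistable
bundles of different slopes, $\dim\Hom$ is given by Riemann-Roch. Specialize
$y_{(i,S)}$ to a variable depending only on $i$ and the slope of $S$, so that
monomials record types. For $E$ of type $\ft$ we obtain
\begin{equation}\label{wt}
\frac{q^{h^0(\cV(E,E))}\,y^\ft}{\prod_{i\in I}[\Aut E_i]}=q^{h_\ft}\,\mathrm{wt}^w(\lambda),
\end{equation}
with $h_\ft$ depending only on $\ft$ and $m$. Put
$Y^w=[\GL_m]\sum_\ft q^{-h_\ft}[\Y_\ft]y^\ft$.

For a finite set $T$ of vertices, let $Y_T$ and $H_T$ be the unframed series
$Y^0$ and $H^0$, restricted to those $\lambda$ whose support avoids $T$. Let $T$
contain the support of $w$. Split off from $\lambda$ the part $\lambda'$ carried
by the components of its support which meet $T$. There are finitely many
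$\lambda'$ of each size. The rest of $\lambda$ is arbitrary, except that it
avoids $T$ and the set $N(\lambda')$ formed by the support of $\lambda'$ and its
neighbors. The two parts have no stable factor in common and the weights
multiply. Hence
\[ Y^w=\sum_{\lambda'}\mathrm{wt}^w(\lambda')\,Y_{T\cup N(\lambda')},\qquad
H^w=\sum_{\lambda'}\mathrm{wt}^w(\lambda')\,H_{T\cup N(\lambda')} . \]
For $w=0$ these hold for all $T$, and the term $\lambda'=\emptyset$ is $Y_T$,
respectively $H_T$. By induction on the total degree, $H_T/H^0$ has finitely
many terms in each degree and specializes to $Y_T/Y^0$. Therefore $H^w/H^0$ has
finitely many terms in each degree and specializes to $Y^w/Y^0$. It involves
only vertices connected to the support of $w$, and for these $S$ is a line
bundle.

By Lemma~\ref{jac}, $Y^0=1$. Comparing the degrees in $q$ in \eqref{wt} for
$E=E^v$ gives $h_\ft=h(v)-\dim\cN(v,w)/2$. Now apply \eqref{hausel}.
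\end{proof}

\subsection{Coverings}
From here on $r_0=1$, and $g\ge1$ is arbitrary. Let $\Qt$ be the tree whose
vertices are the paths in $\Qb$ which start at $0$, never return to $0$, and
never follow an arrow by its reverse. Its framing vertex is the trivial path.
The endpoint map $\pi:\Qt\ra Q$ gives it an orientation and twisting line
bundles, and pushes classes forward. Classes on infinite quivers always have
finite support.

\begin{Lemma}\label{cover}
$\Jb_Q(\kg)=\sum_{\pi\tilde\kg=\kg}\Jb_{\Qt}(\tilde\kg)$.
\end{Lemma}

\begin{proof}
Only classes with connected support contribute. So the claim is clear if the
support of $\kg$ is disconnected or is a tree. Otherwise choose an arrow $a$ on
an unoriented cycle of the support, and let $\CC^*$ scale $\phi_a$ and
$\phi_{\ab}$ with weights $1$ and $-1$. Let $Q'$ be the cover with vertices
$Q_0\times\ZZ$ in which $a$ raises the second coordinate by one and the other
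arrows preserve it. We frame $Q'$ at $(0,0)$ and delete the other lifts of $0$.

Take $\rho_0=1$ and $\theta_0$ very general. Then no unframed class has the
slope of $\kg$, so all semistable objects of class $\kg$ are stable. Thus
$\Jb_Q(\kg)$ is the Euler characteristic of their moduli space, weighted by one
minus the Euler characteristic of the Milnor fiber of $f$. Only $\CC^*$-fixed
points contribute. A fixed point has only scalar automorphisms, so it has a
unique grading which makes it an object for $Q'$. By the uniqueness of
Harder-Narasimhan filtrations, an object for $Q'$ is semistable if and only if
the underlying object for $Q$ is.

The action lifts to the chart $\W_\kg$ and preserves $f$. Near a fixed point,
its fixed locus is the chart for $Q'$. So a circle acts on the Milnor fiber for
$Q$, with the Milnor fiber for $Q'$ as its fixed locus. Their Euler
characteristics agree, and hence $\Jb_Q(\kg)=\sum_{\kg'\mapsto\kg}\Jb_{Q'}(\kg')$.

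The chosen cycle does not lift to a cycle. So the support of $\kg'$ has either
more vertices than that of $\kg$, or equally many vertices and fewer arrows. The
number of vertices is at most $|r|+1$, and $\widetilde{Q'}=\Qt$. We conclude by
induction.
\end{proof}

We remark that iterated abelian coverings were used for quiver moduli by Weist
\cite{We}.

Fix a line bundle $\kappa$ with $\kappa^2\cong\omega_X$. We call the twist
{\em balanced} if $M_a=\kappa^{-1}$ for all $a\in\Qb_1$. For a vertex $x$ of
$\Qt$, let $P_x$ be the product of the $M_a\ot\kappa$ along the path $x$.
Replacing $E_x$ by $E_x\ot P_x^{-1}$ makes the twist on $\Qt$ balanced. Let
$Z^{\mathrm{bal}}_v$ be the series for the balanced tree and the rank vector
$v$. Then Lemma~\ref{cover} reads
\begin{equation}\label{tree}
Z_r(z)=\sum_{\pi v=r}z^{p(v)}\,Z_v^{\mathrm{bal}}\big|_{z_x=z_{\pi x}},\qquad
z^{p(v)}=\prod_{x\ne0}z_{\pi x}^{v_x\deg P_x}.
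\end{equation}

\subsection{Reflections}
Consider a tree with the balanced twist. Let $\alpha_x$ be the basis vectors and
$(\ ,\ )$ the Cartan form, so that
$(\alpha_x,v)=2v_x-\sum_{x'\sim x}v_{x'}$. For $i\ne0$, put
$s_iv=v-(\alpha_i,v)\alpha_i$, and let $W$ be the group generated by these
reflections. It acts on degree vectors in the same way, with $d_0=0$, and hence
on Laurent polynomials. Put
\[ \Delta(t)=(t-2+t^{-1})^{g-1}. \]

\begin{Prop}\label{refl}
Let $v_0=1$ and $i\ne0$. If $s_iv$ has a negative entry, then
$Z_v^{\mathrm{bal}}=0$. Otherwise
\[ Z_v^{\mathrm{bal}}=\Delta(z_i)^{(\alpha_i,v)}\cdot s_i\big(Z_{s_iv}^{\mathrm{bal}}\big). \]
\end{Prop}

\begin{proof}
Exchanging the roles of $a$ and $\ab$ changes neither $\M$, up to isomorphism,
nor the parity of $\chi(\kg,\kg)$. So we may use \eqref{Jb} with any
orientation. Fix the degrees $d_j$ for $j\ne i$ and a large $C$. Let $\X$ be the
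stack of the bundles at the other vertices, with slopes in $[-C,C]$, together
with the maps $\phi_a$, $a\in Q_1$, between them. It carries the family
$G=\kappa\ot\bigoplus_{j\sim i}E_j$, of rank $v_i+v_i'$, where $v_i'=(s_iv)_i$.

First make $i$ a source. By Lemma~\ref{jac}, $[\Y_{(v,d)}]$ is the class of the
stack over $\X$ of maps $E_i\ra G$, where $E_i$ has all slopes $\le C+g-1$. The
image always satisfies this bound, so the bound holds for $E_i$ if and only if
it holds for the kernel. Fix the class of the kernel. The resulting stratum is a
vector bundle stack of extensions over the product of the stack of kernels and
the stack of images. By Lemma~\ref{jac} (1), its class vanishes unless the
kernel is zero. So only injective maps contribute. This proves the first claim.

An injective map is given by a subbundle of $G$ and a subsheaf of finite
colength in it. On the strata of a suitable stratification, a family of bundles
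of rank $k$ has a full flag. Intersecting with the flag decomposes its Quot
schemes of points into affine bundles over products of symmetric powers of $X$.
As in \cite{Bi}, they contribute the factor
\[ \xi_k(t)=\prod_{j=0}^{k-1}\big((1-q^jt)(1-q^{j+1}t)\big)^{g-1}, \]
where $t$ records the colength. Let $\Sigma(z)$ be the generating series of the
stacks over $\X$ of subbundles $F\subset G$ of rank $v_i$. It is a Laurent
series in $z_i^{-1}$, and
\[ \sum_{d_i}[\Y_{(v,d)}]z^d=\xi_{v_i}(z_i^{-1})\,\Sigma(z). \]

Now make $i$ a sink, with rank $v_i'$, and apply the same argument to the dual
of $G\ot\omega_X^\vee\ra E_i$. The saturated maps are the surjections onto
$(G/F)\ot\omega_X^\vee$. If $\deg F=d_i$, this bundle has degree
$(s_id)_i+(g-1)(v_i-v_i')$. Hence
\[ \sum_{d_i}[\Y_{(s_iv,d)}]z^d=\xi_{v_i'}(z_i)\,z_i^{(g-1)(v_i-v_i')}\,s_i\Sigma(z). \]
Eliminate $\Sigma$, multiply by $q-1$, and let $q\ra1$. Since $\xi_k(t)$ tends
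to $(1-t)^{(2g-2)k}$ and $v_i-v_i'=(\alpha_i,v)$, the formula follows.
\end{proof}

The passage from $F$ to $G/F$ is the reflection functor of \cite{BGP}.

\subsection{The quiver $D_4$}
Let $g\ge2$. Consider the balanced star with center $*$ and leaves $0,1,2,3$.
Let $\delta$ be the rank vector which is $2$ at the center and $1$ at the
leaves. In this subsection, $\equiv$ denotes equality up to a number which is
the same for all curves of genus $g$.

\begin{Prop}\label{D4}
The Laurent polynomial $Z^{\mathrm{bal}}_\delta(z,z,z,z)$ depends on $X$.
\begin{enumerate}
\item For $g\ge3$, its coefficient of $z^{15-10g}$ is smaller by
$2g(2g+1)(2g+2)$ on hyperelliptic curves than on the others.
\item For $g=2$, its constant term is larger on bielliptic curves than on curves
with simple Jacobian.
\end{enumerate}
\end{Prop}

\begin{proof}
{\em Step 1: a formula for the coefficients.} Orient all arrows towards $*$, and
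put $F=E_*\ot\kappa$. The data are a section $s$ of $F$ and maps $E_j\ra F$ for
$j=1,2,3$. By Lemma~\ref{jac}, we may assume that all four are nonzero. We may
also assume that the line subbundles of $F$ have degree $\le C$, for a large
$C\ge\deg F$. The section gives an extension
\begin{equation}\label{ext} 0\ra\cO(D_0)\ra F\ra L\ra0, \end{equation}
and the bound means that $k=\deg D_0\le C$. Put
\[ n=d_*+4g-4,\qquad n_j=d_*-d_j+2g-2,\qquad N=\omega_X\ot L(-D_0). \]
Then $\deg N=n-2k$, and the class of \eqref{ext} is a linear form $\xi$ on
$V=H^0(N)$.

Either the subsheaf $E_j\subset F$ lies in $\cO(D_0)$, and is then a point of
$S^{k-d_j}X$, or it lifts $L(-D_j)\subset L$ for some $D_j\in S^{n_j-k}X$. A
lift exists if and only if $\xi$ vanishes on $V_j=H^0(N(-D_j))$. In that case
the lifts form an affine space of dimension $h^1(N(-D_j))$. Fix $k$ and the set
$T$ of indices of the second kind. Over a point $(D_0,N,(D_j)_{j\in T})$, the
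extensions and lifts contribute $q^h/(q-1)$ to $(q-1)[\Y_{(\delta,d)}]$, where
\[ h=\mathrm{codim}_V\sum_{j\in T}V_j+\sum_{j\in T}h^1(N(-D_j))-h^1(N). \]
Since $[\Pic^{n-2k}X]=0$, we may replace $q^h$ by $q^h-1$. The limit $q\ra1$ is
then the Euler integral of $h$. Put $\chi_t=\chi(S^tX)$, which is zero for
$t<0$. Both $h^0$ and $h^1$ have Euler integral $\chi_t$ over $\Pic^tX$. Thus
\begin{equation}\label{codim}
\Jb(\delta,d)\equiv\sum_{k,T}\chi_k\prod_{j\notin T}\chi_{k-d_j}
\int\mathrm{codim}_V\sum_{j\in T}V_j\;d\chi ,
\end{equation}
with the integral over $\Pic^{n-2k}X\times\prod_{j\in T}S^{n_j-k}X$.

An intersection of some of the $V_j$ is $H^0(N(-D'))$, where $D'$ is the maximum
of the corresponding $D_j$. The Euler characteristic of the set of $(D_j)$ with
given $\deg D'$ depends only on $\chi(X)$. So the dimension of such an
intersection has integral $\equiv0$. Inclusion-exclusion is exact for two
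subspaces. For three, the codimension exceeds its inclusion-exclusion value by
\[ \partial=\dim\frac{(V_1+V_2)\cap V_3}{V_1\cap V_3+V_2\cap V_3}. \]
Therefore $\Jb(\delta,d)\equiv\sum_k\chi_k\int\partial\,d\chi$.

If some $D_j=0$, then $V_j=V$ and $\partial=0$. So $\Jb(\delta,d)\equiv0$ if
some $n_j\le0$. By Proposition~\ref{refl}, $Z_\delta^{\mathrm{bal}}$ is
$W$-invariant, and $s_j$ replaces $n_j$ by $n-n_j$. Hence
\begin{equation}\label{range}
\Jb(\delta,d)\equiv0\quad\text{unless } 0<n_j<n \text{ for } j=1,2,3 .
\end{equation}

{\em Step 2: proof of} (1). The total degree is $n+\sum(n-n_j)-10(g-1)$. In the
range \eqref{range}, it equals $15-10g$ only for $n=2$ and $n_1=n_2=n_3=1$. For
this class only $k=0$ contributes. We have $\partial=1$ if $\dim V=2$ and the
$V_j$ are three distinct lines, and $\partial=0$ otherwise. So the integral
vanishes if $X$ is not hyperelliptic.

If $X$ is hyperelliptic, the integral is the Euler characteristic of the set of
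triples in $X^3$ with distinct images $t_j\in\PP^1$. This is the Euler integral
of $\prod_j(2-1_{\mathrm{Br}}(t_j))$ over the distinct triples in $\PP^1$, where
$\mathrm{Br}$ is the set of $2g+2$ branch points. The distinct triples with at
most two prescribed entries form a set of Euler characteristic zero. Only the
term $-\prod_j1_{\mathrm{Br}}(t_j)$ remains, and it gives $-(2g+2)(2g+1)2g$.

{\em Step 3: reduction of} (2) {\em to stable bundles.} Let $g=2$. Every
$W$-orbit of degree vectors contains one with $2d_j\le d_*$ and
$2d_*\le d_1+d_2+d_3$. These inequalities force $d=0$ or $d_*\le-2$. In the
second case $n\le2$, and $\Jb(\delta,d)\equiv0$ by \eqref{range} and the
computation in Step 2, because all curves of genus two are hyperelliptic. It
remains to study $d=0$, where $\deg F=2$.

Put $u(F)=\int_{\Pic^0X}h^0(F\ot A)\,d\chi(A)$. This is the Euler characteristic
of the space of invertible subsheaves of $F$ of degree zero. The codimension in
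\eqref{codim} is the Euler characteristic of the projective space of admissible
$\xi\ne0$. So \eqref{codim} says that
\[ \Jb(\delta,0)\equiv\int_{\cP}u(F)^3\,d\chi, \]
where $\cP$ is the set of isomorphism classes of pairs $(F,s)$ for which
\eqref{ext} does not split.

If $F$ is decomposable, both components of $s$ are nonzero and neither is an
isomorphism. So $F=\cO(x)\oplus\cO(y)$ with $x\ne y$, the pair is determined by
$\{x,y\}$, and $u(F)=-4$. This part is $\equiv0$. If $F$ is indecomposable,
$\Aut F/\CC^*$ is unipotent, so the fiber of $\cP$ over $F$ has Euler
characteristic $h^0(F)$.

An indecomposable $F$ which is not stable has a unique line subbundle $A$ of
positive degree, and $\deg A\le2$. The group $\Pic^0X$ acts freely on these
bundles, so they contribute the integral of $u^4$ over the orbits. The orbits
are the pairs $(N',[\xi'])$, where $N'=\omega_X\ot(F/A)\ot A^{-1}$ and
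$0\ne\xi'\in H^0(N')^\vee$. There is one orbit with $\deg A=2$, and on it
$u=\chi_2$. If $\deg A=1$, then
\[ u=\chi_1+\chi\{p\in X:\xi'\text{ vanishes on }H^0(N'(-p))\}. \]
This is $-4-\#\{x,y\}$ if $N'=\cO(x+y)\ne\omega_X$. It is $-2+\#\{x,y\}$ if
$N'=\omega_X$ and $\ker\xi'$ has divisor $x+y$. The Euler characteristics of
these strata of $S^2X$ are the same for all curves of genus two. So this part
is $\equiv0$ as well.

A stable $F$ can be written in $16$ ways as $F_0\ot A$ with $\det F_0=\cO_X$ and
$A\in\Pic^1X$. Its nonzero sections vanish nowhere, so two independent sections
would trivialize it. Hence $h^0(F)\le1$, and $u(F)$ is the Euler characteristic
of $C_{F_0}=\{A\in\Pic^1X:h^0(F_0\ot A)\ne0\}$. We obtain
\begin{equation}\label{stable}
\Jb(\delta,0)\equiv\frac1{16}\int_{F_0\ \mathrm{stable}}\chi(C_{F_0})^4\,d\chi .
\end{equation}

{\em Step 4: the Kummer surface.} We use two classical facts. By \cite{NR}, the
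map $F_0\mapsto C_{F_0}$ identifies the stable bundles of trivial determinant
with the complement in $|2\Theta|=\PP^3$ of the surface
$\cK=\{\Theta_a+\Theta_{-a}\}\cong\Pic^0X/\pm$. Also, $|2\Theta|$ maps $\Pic^1X$
two-to-one onto a quartic surface, whose $16$ nodes are the images of the theta
characteristics and whose dual surface is $\cK$ (see \cite[Chapter 10]{BL}).

A plane outside the dual surface is transverse to the smooth locus of the
quartic and to its tangent cones at the nodes. So a curve $C\notin\cK$ is smooth
except for ordinary nodes at the theta characteristics lying on it. Let $t(C)$
be their number. As $C$ has arithmetic genus $5$, we have $\chi(C)=t(C)-8$.

For a theta characteristic $\eta$, let $H_\eta\subset|2\Theta|$ be the plane of
curves through $\eta$. The integral of $\binom tk$ over
$|2\Theta|\setminus\cK$ is the sum, over the sets of $k$ theta characteristics,
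of $\chi(\bigcap H_\eta\setminus\cK)$. We have $\chi(\cK)=8$ and
$H_\eta\cap\cK\cong\Theta/\pm=\PP^1$. Two planes meet $\cK$ in two common points.
These are the curves $2\Theta_a$ for the two $2$-torsion translates of $\Theta$
which contain both theta characteristics. Since $\Theta^2=2$, no third theta
characteristic lies on both translates. So three planes meet in a single point,
which lies in $\cK$ for $16\binom63$ of the triples. The integrals for
$k=0,1,2,3$ are therefore $-4,16,0,240$, for every $X$. Now \eqref{stable} gives
\[ \Jb(\delta,0)\equiv\frac{24}{16}\sum_{C\notin\cK}\binom{t(C)}4 , \]
and the sum is finite.

If $t(C)\ge4$, the normalization of $C$ has Euler characteristic
$2t(C)-8\ge0$, so it has a component of genus $\le1$. This is impossible when
the Jacobian is simple, and then the sum is zero. If $X$ is bielliptic, its
Jacobian contains elliptic curves $C_1,C_2$ with $C_i\cdot\Theta=2$ which meet
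transversally in four points. By the Hodge index theorem, $C_1+C_2$ is
numerically equivalent to $2\Theta$. So a translate $C$ of it lies in
$|2\Theta|$. We have $C\notin\cK$ and $t(C)=4$, and the sum is positive.
\end{proof}

\subsection{The classification}
The {\em valency} of $i\in I$ is the number of ends of arrows of $\Gamma$ at
$i$, so a loop counts twice. All valencies are at most two exactly when each
component of $\Gamma$ is of finite or affine type $A$.

\begin{Thm}\label{class}
Fix $\Gamma$ and $g\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $Q$ with unframed quiver $\Gamma$, the invariants
$J_\mu(\kg)$ with $r_0\le1$ depend on the genus $g$ curve $X$ and on the $M_a$
only through the degrees of the $M_a$.
\item[(ii)] Either $g\le1$, or all valencies of $\Gamma$ are at most two.
\end{enumerate}
For $g=0$ the invariants are given by Theorem~\ref{g0}. For $g\ge1$ they vanish
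when $r_0=0$, and for $r_0=1$ they are given as follows.
\begin{enumerate}
\item If $g=1$, then
\[ Z_r(z)=\sum_{\pi v=r}\chi(\cN(v))\,z^{p(v)}, \]
where $\cN(v)$ is the Nakajima variety of $\Qt\setminus\{0\}$, framed by the
edges at $0$.
\item If all valencies are at most two, then
\[ Z_r(z)=\sum_{v\in W\alpha_0,\ \pi v=r}z^{p(v)}
\prod_\alpha\big(z^{\pi\alpha}-2+z^{-\pi\alpha}\big)^{(g-1)(\alpha,v)_+}, \]
where $\alpha$ runs over the positive roots of $\Qt\setminus\{0\}$, that is,
over the sums of the $\alpha_x$ along finite intervals.
\end{enumerate}
\end{Thm}

\begin{proof}
(1): Take $\kappa=\cO_X$ and apply Theorem~\ref{g1} to the balanced tree. Only
the vertices $(x,\cO_X)$ are connected to the framing. So
$Z^{\mathrm{bal}}_v=\chi(\cN(v))$, and we use \eqref{tree}.

(2): Each component of $\Qt\setminus\{0\}$ is a finite or infinite chain, joined
to $0$ by one edge. We claim that $Z_v^{\mathrm{bal}}$ equals
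$\prod_\alpha\Delta(z^\alpha)^{(\alpha,v)_+}$ for $v\in W\alpha_0$ and vanishes
otherwise. This is clear for $v=\alpha_0$. For any other $v$, the sum of the
$(\alpha_i,v)$ over a maximal interval in the support of $v-\alpha_0$ is at
least $2-1$. So $(\alpha_i,v)>0$ for some $i\ne0$. If $s_iv$ has a negative
entry, then $v$ is not a root, and $Z_v^{\mathrm{bal}}=0$ by
Proposition~\ref{refl}. Otherwise $|s_iv|<|v|$. The claim then follows by
induction from the same proposition, since $s_i$ permutes the positive roots
other than $\alpha_i$. Now use \eqref{tree}.

These formulas prove (ii) $\Rightarrow$ (i).

(i) $\Rightarrow$ (ii): Let $g\ge2$ and let $i$ have valency $k\ge3$. Form $Q$
by adding a single arrow $0\ra i$, and take the balanced twist. Let $*$ be the
neighbor of $0$ in $\Qt$.

Suppose that $v=\alpha_0+u$ satisfies $0<|v|\le5$ and $(\alpha_x,v)\le0$ for all
$x\ne0$. Then $(u,u)\le u_*$. The support of $u$ is a forest with at most five
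vertices. Either it is of Dynkin type, or it is the star with four leaves and
all $u_x=1$ on it. In both cases $(u,u)\ge2$, so $u_*\ge2$. The inequalities
\[ 2u_*\le1+\sum_{x\sim*}u_x\le6-u_* \]
now show that $u_*=2$ and $\sum_{x\sim*}u_x=3$. Finally $2u_x\le u_*$ for these
neighbors. So $v$ is one of the $\binom k3$ copies of $\delta$ centered at $*$.

Any other $v$ with $|v|=5$ can thus be lowered by reflections until it becomes
$\alpha_0$ or acquires a negative entry. By Proposition~\ref{refl}, its series
depends only on $g$. By \eqref{tree},
\[ \sum_{|r|=5}Z_r(z,\ldots,z)-\binom k3Z^{\mathrm{bal}}_\delta(z,z,z,z) \]
is the same for all curves of genus $g$. By Proposition~\ref{D4}, some
invariant with $|r|=5$ depends on $X$.
\end{proof}

We remark that for the ADHM quiver the vectors $v$ in (2) are Young diagrams and
the contributing roots are their hooks. So (2) generalizes the hook formula for
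local curves \cite{BP}. Compare also the expression by symmetric products in
\cite{BFK}. That weighted Euler characteristics of shifted cotangent spaces can
fail to be deformation invariant was observed by Jiang and Thomas \cite{JT}.

The restriction $r_0\le1$ in Theorem~\ref{class} is needed. Let $Q$ be a single
arrow $a:0\ra1$ with $M_a=\cO_X$, and let $r_0=2$, $r_1=1$, $d_1=2$. For
$\mu=\mu_\tau$ and $g\ge3$, Theorem~\ref{sol} and Lemma~\ref{jac} show that
$(q-1)a_\kg$ is the integral of $(q^{h^0}-1)(q^{h^0}-q)/[\GL_2]$ over
$\Pic^2X$. Hence $J_\mu(\kg)$ is $\pm1$ if $X$ is hyperelliptic and $0$ if not.

\end{document}
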